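\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definitions}[theorem]{Definitions}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{background}[theorem]{Background}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\PU}{PU}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Isomorphisms of twisted Brin-Higman-Thompson groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
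\maketitle

\noindent\textbf{Abstract.}
Let $G$ be a group of permutations of a set $S$, let $r=(r_s)_{s\in S}$ be a
$G$-invariant family of arities, and let $n$ be the greatest common divisor of
the $r_s{-}1$. Let $SV^G_{r,m}$ denote the Brin-Higman-Thompson group with $m$
roots and coordinate set $S$, twisted by $G$. We solve the isomorphism problem
for $SV^G_{r,m}$ when $G$ is finitely generated and its infinite orbits are
one-ended in a strong sense. This covers all finite $S$ and all actions of
Kazhdan groups. A complete invariant consists of $(S,r,G)$ and the residue of
$m$ modulo $n$ up to $d$th powers of units, where $d$ is read off from the
finite orbits. The theorem of Dicks and Mart\'{\i}nez-P\'erez is the case where
$G$ is trivial, $S$ is finite and $r$ is constant.

For arbitrary $G$, we recover $S$, $r$ and the closure of $G$, and we show that
$G$ itself cannot be recovered: arbitrarily many non-isomorphic subgroups of
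finite index in Thompson's group $F$ can give the same twisted Brin-Thompson
group. For a finitely generated, torsion-free group acting on itself, the
invariant of $m$ is $\gcd(m,r{-}1)$ if the group is free, and is the full
residue of $m$ modulo $r{-}1$ otherwise.

\medskip
{\footnotesize
\noindent\emph{2020 Mathematics Subject Classification.} Primary: 20E32;
Secondary: 16S88, 20B27, 20F65, 22A22.

\noindent\emph{Key words.} Twisted Brin-Thompson group. Isomorphism. Leavitt
ring. Ends.}

\section{Introduction}\label{sec:intro}

Precise definitions are collected in Section~\ref{sec:not}.

Let $S$ be a nonempty set, let $r=(r_s)_{s\in S}$ be a family of integers
$r_s\ge2$, let $G$ be a subgroup of $\Sym(S)$ that preserves $r$, and let
$m\ge1$. Put
\[
n:=\gcd\{r_s-1 : s\in S\}.
\]
Let $(S',r',G',m')$ be a second quadruple of this kind. We study the group
$SV^G_{r,m}$ of those homeomorphisms of $m$ copies of a product of Cantor sets,
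indexed by $S$, which locally replace finitely many prefixes and permute the
coordinates by an element of $G$.

For $G=1$, $|S|=t$ and constant $r$, this is the group $tV_{r,m}$ of
Higman~\cite{Higman} and Brin~\cite{Brin}. In~\cite{DMP}, Dicks and
Mart\'{\i}nez-P\'erez identified $tV_{r,m}$ with the group of positive unitary
matrices over a tensor power of the Leavitt ring $\LL_r$, and showed that $t$,
$r$ and $\gcd(m,r{-}1)$ form a complete invariant. Their proof draws on
Higman~\cite{Higman}, Abrams-\'Anh-Pardo~\cite{AAP}, Pardo~\cite{Pardo} and
Bleak-Lanoue~\cite{BL}. In~\cite[Theorem~5.12]{Matui}, Matui extended the
classification to finite products of shifts of finite type. This includes
non-constant $r$, with $S$ finite and $G=1$, and it is the earlier result
closest to ours. In~\cite{Elliott}, Elliott described the automorphisms of
$tV_{r,1}$.

For $r=2$ and $m=1$ we have the twisted Brin-Thompson groups of
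Belk-Zaremsky~\cite{BZ}. These are always simple~\cite[Theorem~3.4]{BZ}.
In~\cite{Zar}, Zaremsky showed that they are finitely presented precisely when
$G$ is finitely presented, has finitely generated point stabilizers, and has
finitely many orbits on pairs.

Our aim is to carry the classification over to twisted groups and to infinite
$S$. We call $G$ \emph{tame} if it is finitely generated and each almost
equivariant map from an infinite $G$-orbit in $S$ to a $G$-set agrees with an
equivariant map outside a finite set. Finite groups, Kazhdan groups, and
one-ended groups acting freely are all tame. Let $d$ be the greatest common
divisor of the lengths of the finite $G$-orbits, with the conventions that $d=0$
if there are none and $d=1$ if there are infinitely many. We prove that, for
tame $G$ and arbitrary $G'$, the following three conditions are equivalent.
\begin{enumerate}[(a)]
\item Some bijection $S\to S'$ carries $r$ to $r'$ and $G$ to $G'$, and
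$m'\equiv u^d m \pmod n$ for some integer $u$ coprime to $n$.
\item There is an isomorphism
$\Mat_m(\LL_r^{\otimes S}\rtimes G)\to
\Mat_{m'}(\LL_{r'}^{\otimes S'}\rtimes G')$
of partially ordered rings with involution.
\item $SV^G_{r,m}\cong S'V^{G'}_{r',m'}$.
\end{enumerate}
For $d=1$, the congruence in (a) says that $\gcd(m,n)=\gcd(m',n)$. In general
it says more. For instance, $2V_{4,1}\cong2V_{4,2}$, but the two groups cease to
be isomorphic when the coordinates may be interchanged. For $d=0$, no two
residues of $m$ give isomorphic groups.

One would like to omit the hypothesis of tameness. We show that (c) then
implies neither half of (a), even for finitely presented $G$ and $G'$.

\smallskip
The sections are arranged as follows.

In Section~\ref{sec:PU}, we prove that (b) and (c) are equivalent for all $G$.

In Section~\ref{sec:change}, we construct the isomorphisms that change $m$.

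In Section~\ref{sec:dir}, we recover $S$, $r$ and the closure of $G$ in all
cases, and we recover $G$ when it is tame or closed.

In Section~\ref{sec:m}, we prove that the congruence in (a) is necessary.

In Section~\ref{sec:F}, we exhibit non-isomorphic twisting groups that give the
same finitely presented simple group.

In Section~\ref{sec:sum}, we assemble the main theorem, and we treat the
regular actions of finitely generated, torsion-free groups.

\section{Notation}\label{sec:not}

\begin{notation}
We write $\N:=\{1,2,\dots\}$ and $[k]:=\{1,\dots,k\}$. `Almost all' means `all
but finitely many'. Groups act on the left. The closure of $G$ in $\Sym(S)$,
for the topology of pointwise convergence, is $\overline G$.

Let $C_\rho$ be the Cantor set of right-infinite words in $0,\dots,\rho{-}1$.
A \emph{cone} is a subset $vC_\rho$ with $v$ a finite word. A \emph{prefix
replacement} is a map $v\omega\mapsto v'\omega$ between two cones. For
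$T\subseteq S$, put $C^T:=\prod_{s\in T}C_{r_s}$, and put
\[
\Omega:=\N\times C^S,\qquad X_m:=[m]\times C^S\subseteq\Omega .
\]
A point $z\in\Omega$ has an \emph{index} in $\N$ and \emph{coordinates} $z_s$.
An element $g$ of $G$ preserves the index and acts by $(gz)_{gs}=z_s$. We write
$z\sim w$ if $z_s=w_s$ for almost all $s$. For finite $E\subseteq S$, the
\emph{$E$-leaf} of $z$ consists of the points obtained from $z$ by changing
coordinates in $E$. Primes refer to $(S',r',G',m')$.
\end{notation}

\begin{definitions}
A \emph{brick} is a set $B=\{i\}\times\prod_s v_sC_{r_s}$ with almost all the
words $v_s$ empty. Attaching the prefixes gives a homeomorphism
$\iota_B\colon C^S\to B$. For bricks $A,B$ and $g\in G$, the map
$\iota_A\,g\,\iota_B^{-1}\colon B\to A$ is \emph{basic}, with \emph{twist} $g$.
The twist is determined by any germ of the map, because varying the coordinate
$s$ alone varies the coordinate $gs$ of the image alone.

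A homeomorphism between open subsets of $\Omega$ is \emph{admissible} if it is
locally basic, and is \emph{untwisted} if, moreover, all its twists are $1$. For
a nonempty, compact, open $X\subseteq\Omega$, let $V(X)$ be the group of
admissible homeomorphisms $X\to X$. We define $SV^G_{r,m}:=V(X_m)$.
\end{definitions}

\begin{lemma}\label{lem:class}
Let $X$ and $Y$ be nonempty, compact, open subsets of $\Omega$.
\begin{enumerate}[\normalfont(i)]
\item $X$ has a finite partition into bricks, and the number of bricks gives a
well-defined class $[X]\in\Z/n\Z$.
\item There is an admissible homeomorphism $X\to Y$ if and only if $[X]=[Y]$,
and then there is an untwisted one.
\item Each admissible germ between points of $X$ is the germ of an element of
$V(X)$, which can be taken untwisted if the germ is.
\end{enumerate}
\end{lemma}

\begin{proof}
Subdividing a brick according to the next letter in the coordinate $s$
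increases the number of bricks by $r_s{-}1$. By compactness, $X$ is partitioned
by the bricks in it that have certain prescribed prefix lengths, and any two
partitions into bricks can be subdivided to a common partition of this form.
This proves (i). An admissible homeomorphism matches two partitions into
bricks. Conversely, if $[X]=[Y]$, we can subdivide until $X$ and $Y$ have
equally many bricks, and then match them. This proves (ii). For (iii),
represent the germ by a basic map $B\to A$ with $A,B\subsetneq X$, and apply
(ii) to the complements.
\end{proof}

\begin{definitions}\label{defs:tame}
A map $f$ between $G$-sets is \emph{almost equivariant} if, for each $g\in G$,
we have $f(gs)=gf(s)$ for almost all $s$. An infinite orbit $O$ is
\emph{strongly one-ended} if each almost equivariant map from $O$ to a $G$-set
agrees at almost all points with an equivariant map. Thus $G$ is tame when it
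is finitely generated and its infinite orbits in $S$ are strongly one-ended.

If $G$ is finitely generated, then an almost equivariant map is equivariant on
almost all orbits, as one sees by considering the generators.
\end{definitions}

\begin{examples}\label{ex:tame}
(i). Every finite $G$ is tame.

(ii). If $G$ has Kazhdan's property (T), then $G$ is tame. It is finitely
generated. Let $\chi$ be the characteristic function of the graph of an almost
equivariant map $O\to Z$. The cocycle $g\mapsto g\chi-\chi$ with values in the
real Hilbert space $\ell^2(O\times Z)$ is a coboundary, so $\chi-v$ is invariant
for some $v\in\ell^2(O\times Z)$. The invariant set where $\chi-v>\frac12$
differs finitely from the graph. Its fibres over $O$ all have the same size,
which must be $1$, so it is the graph of an equivariant map. What is used here
is property FW; see~\cite{Cor}.

(iii). A finitely generated, one-ended group acting freely is tame. If
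$f\colon G\to Z$ is almost equivariant, then $g\mapsto g^{-1}f(g)$ is constant
along almost all edges of a Cayley graph, and so is constant outside a finite
set.

(iv). Let finitely generated groups $A$ and $B$ act faithfully and transitively
on infinite sets $P$ and $Q$. Then $A\times B$ is tame on $P\times Q$. For an
almost equivariant $f$, there are cofinite sets $P_0,Q_0$ such that $f(p,-)$ is
$B$-equivariant for $p\in P_0$ and $f(-,q)$ is $A$-equivariant for $q\in Q_0$.
Fix $(p,q)\in P_0\times Q_0$. Then $f(ap,bq)=(a,b)f(p,q)$ whenever $ap\in P_0$
or $bq\in Q_0$, and the right-hand side defines the required equivariant map.
\end{examples}

\section{The group $SV^G_{r,m}$ is
$\PU_m(\LL_r^{\otimes S}\rtimes G)$}\label{sec:PU}

\begin{background}\label{back:rubin}
A group of homeomorphisms is \emph{locally dense} if, whenever $z$ lies in an
open set $U$, the orbit of $z$ under the elements supported in $U$ is somewhere
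dense. Rubin's theorem~\cite{Rubin}, in the form stated
in~\cite[Section~7]{DMP}, concerns locally dense groups of homeomorphisms of
locally compact Hausdorff spaces without isolated points. It says that each
isomorphism between two such groups is conjugation by a homeomorphism.
\end{background}

\begin{definitions}\label{defs:equiv}
Let $X\subseteq\Omega$ and $X'\subseteq\Omega'$ be nonempty, compact and open.
An \emph{equivalence} is a homeomorphism $h\colon X\to X'$ which conjugates the
admissible germs in $X$ onto the admissible germs in $X'$.

Lemma~\ref{lem:class}(iii), applied inside a brick, shows that $V(X)$ is
locally dense. By Rubin's theorem and Lemma~\ref{lem:class}(iii) again,
\emph{$V(X)\cong V(X')$ if and only if there is an equivalence $X\to X'$.}

Let $h$ be an equivalence. Any two elements of $\Z/n\Z$ are the classes of
disjoint, nonempty, compact, open subsets of $X$. By
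Lemma~\ref{lem:class}(ii), $[Z]\mapsto[h(Z)]$ is therefore an isomorphism
$\Z/n\Z\to\Z/n'\Z$. Hence $n=n'$, and $[h(Z)]=\lambda[Z]$ for a unit $\lambda$,
which we call the \emph{multiplier} of $h$. The case of a single coordinate
shows that an equivalence between compact, open subsets of $C_\rho$ and
$C_{\rho'}$ forces $\rho=\rho'$ and has a multiplier modulo $\rho{-}1$.

Let $b\colon X\to G'$ be locally constant. Partition $X$ into the finitely many
sets $Z_j$ on which $b$ has a constant value $b_j$. Shift the indices of the
sets $b_jh(Z_j)$ so as to make them disjoint, and let $X''$ be their union. We
obtain an equivalence $h^b\colon X\to X''$, with $[X'']=[X']$, such that
$h^b(z)$ has the same coordinates as $b(z)h(z)$.
\end{definitions}

\begin{definitions}
The Leavitt ring $\LL_\rho$ is generated over $\Z$ by elements $y_a$ and
$y_a^*$, for $0\le a<\rho$, subject to $y_a^*y_b=\delta_{a,b}$ and
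$\sum_a y_ay_a^*=1$. Let $\LL_r^{\otimes S}:=\bigotimes_{s\in S}\LL_{r_s}$, let
$G$ permute the factors, and let $R:=\Mat_m(\LL_r^{\otimes S}\rtimes G)$, where
$\rtimes$ denotes the skew group ring. A family $v=(v_s)$ of words, almost all
empty, determines a product $y_v$ of unstarred generators. The
\emph{monomials} $e_{i,j}\,y_v\,g\,y_w^*$ span $R$. We order $R$ by declaring
sums of monomials to be positive, and we use the conjugate-transpose
involution, with $g^*=g^{-1}$. The positive unitary elements of $R$ form the
group $\PU_m(\LL_r^{\otimes S}\rtimes G)$.
\end{definitions}

The next result extends those of~\cite{Pardo} and~\cite{DMP}. We use the
standard description of such rings by convolution; compare~\cite{Rigby}.

\begin{theorem}\label{thm:PU}
$SV^G_{r,m}\cong\PU_m(\LL_r^{\otimes S}\rtimes G)$. Moreover, each equivalence
$X_m\to X'_{m'}$ induces an isomorphism $R\to R'$ of partially ordered rings
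with involution.
\end{theorem}

\begin{proof}
Associate with $e_{i,j}\,y_v\,g\,y_w^*$ the basic map with twist $g$ from the
brick given by $(j,w)$ to the brick given by $(i,v)$. Consider the
integer-valued functions on the set of admissible germs in $X_m$ that are
spanned by the characteristic functions of the sets of germs of basic maps.
They form a ring with involution under
\[
(ff')(\gamma)=\sum_{\alpha\beta=\gamma}f(\alpha)f'(\beta),\qquad
f^*(\gamma)=f(\gamma^{-1}).
\]
The defining relations of $R$ hold there, so $R$ maps onto this ring.

Using $\sum_a y_ay_a^*=1$, we can write any element of $R$ as a combination of
distinct monomials whose domains belong to one partition of $X_m$ into bricks.
No two of these have a germ in common. Hence the map is injective, and the
positive elements correspond to the non-negative functions. The second
assertion follows.

For positive $f$, the equation $f^*f=1$, evaluated at the identity germ at $z$,
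says that $\sum f(\gamma)^2=1$, the sum being over the germs with source $z$.
Similarly, $ff^*=1$ gives this for the germs with target $z$. Thus a positive
unitary element is the characteristic function of the set of germs of an
element of $V(X_m)$. Conversely, such functions are positive and unitary, and
their products correspond to compositions.
\end{proof}

\section{Three ways to change $m$}\label{sec:change}

If $k\ge1$ is coprime to $\rho{-}1$, then $V_{\rho,1}\cong V_{\rho,k}$, by
Abrams-\'Anh-Pardo~\cite{AAP} and Pardo~\cite{Pardo}; see also~\cite{DMP}.
Consequently,
\begin{equation}\label{eq:AAP}
\text{there is an equivalence $C_\rho\to[k]\times C_\rho$ whenever
$\gcd(k,\rho{-}1)=1$.}
\end{equation}
We shall also use the fact that a unit modulo one positive integer has a
positive representative coprime to any other given positive integer.

\begin{lemma}\label{lem:burnside}
Let $O$ be a finite $G$-orbit in $S$. There exists $N\ge1$ such that, for each
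positive $k\equiv1\pmod N$, there is a $G$-equivariant homeomorphism
$C^O\to[k]\times C^O$ which is locally a product of prefix replacements. Here
$G$ acts trivially on $[k]$.
\end{lemma}

\begin{proof}
Write $\simeq$ for the existence of a homeomorphism of this kind. We may
replace $G$ with the finite group that it induces on $O$. Let $\rho$ be the
arity on $O$, and let $P$ be the $G$-set $\{0,\dots,\rho{-}1\}^O$. Removing
first letters gives $C^O\simeq P\times C^O$.

Write $q(t):=\prod_{j=1}^{|O|}(t-\rho^j)$ as $q_+(t)-q_-(t)$, where $q_\pm$ have
non-negative coefficients. A subgroup with $j$ orbits on $O$ fixes $\rho^j$
points of $P$. Hence each subgroup has equally many fixed points in the
$G$-sets $q_+(P)$ and $q_-(P)$. These are then isomorphic, by Burnside's theorem
on marks. Multiplying by $C^O$, we get
\[
[a]\times C^O\simeq[a{+}N]\times C^O,\quad\text{where }
a:=\min\{q_+(1),q_-(1)\},\quad N:=|q(1)|\ge1 .
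\]
Now $C^O\simeq P^a\times C^O$, and $P^a$ has at least $a$ fixed points. Thus
$C^O$ has an invariant, compact, open part which is a copy of $[a]\times C^O$.
It follows that $C^O\simeq[1{+}N]\times C^O$, and we iterate.
\end{proof}

\begin{theorem}\label{thm:suff}
For every $G$, if $m'\equiv u^dm\pmod n$ with $u$ coprime to $n$, then
$SV^G_{r,m}\cong SV^G_{r,m'}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:class}(ii), the isomorphism class of $V(X)$ depends only on
$[X]$.

Let $O$ be a finite orbit, of arity $\rho$, and choose a positive
$k\equiv u\pmod n$ coprime to $\rho{-}1$. By~\eqref{eq:AAP}, there is an
equivalence $\phi$ from $C_\rho$ onto a union of $k$ disjoint cones in
$C_\rho$. Apply $\phi$ to every coordinate in $O$. Since the same map is used
throughout the orbit, this is an equivalence from $X_m$ onto a set of class
$u^{|O|}m$. Thus we may multiply $m$ by the $|O|$th power of any unit. This
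proves the theorem when there are only finitely many finite orbits.

Now suppose that $O_1,O_2,\dots$ are distinct finite orbits, so that $d=1$. We
use a partial shift, in the manner of Kari~\cite{Kari}. Let $N_i$ be given by
Lemma~\ref{lem:burnside} for $O_i$. Choose positive integers $k_0,k_1,\dots$
with $k_0\equiv u\pmod n$, with $k_i\equiv k_{i-1}\pmod{N_i}$, and with $k_i$
coprime to $N_{i+1}$. Choose $\ell_i\ge1$ with $\ell_ik_i\equiv1\pmod{N_i}$, and
put $Z_i:=[\ell_i]\times C^{O_i}$. The lemma gives homeomorphisms
\[
\prod_{i\ge1}C^{O_i}\to\prod_{i\ge1}\bigl([k_{i-1}]\times Z_i\bigr)
=[k_0]\times\prod_{i\ge1}\bigl([k_i]\times Z_i\bigr)
\to[k_0]\times\prod_{i\ge1}C^{O_i}.
\]
Leaving the other coordinates alone, we obtain a $G$-equivariant homeomorphism
$h\colon X_m\to X_{k_0m}$. On the coordinates in $O_i$, both $h$ and $h^{-1}$
act by prefix replacements, which depend in a locally constant way on the index
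and on the coordinates in the $O_j$ with $|j-i|\le1$. Hence both conjugate
untwisted germs to untwisted germs. Each admissible germ is the product of an
untwisted germ and the germ of an element of $G$, so $h$ is an equivalence.
\end{proof}

The third construction compares the vertices of a tree with its edges, as in a
well-known example of Ornstein-Weiss~\cite{OW}.

\begin{proposition}\label{prop:free}
Let $G$ be a free group of finite rank, acting on $S=G$ by left
multiplication. If $k\ge1$ is coprime to $r{-}1$, then
$SV^G_{r,m}\cong SV^G_{r,km}$.
\end{proposition}

\begin{proof}
Let $e$ be the rank. The Cayley tree has vertex set $G$ and edge set
$G\times[e]$. Send each vertex $s\ne1$ to the first edge $\varepsilon(s)$ of its
path to $1$. This is a bijection onto the edge set, and, for each $g$, we have
$\varepsilon(gs)=g\varepsilon(s)$ for almost all $s$. It identifies $[k]^G$
with $[k]\times([k]^e)^G$. Hence we have homeomorphisms
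\[
X_m\to[m]\times([k]\times C_r)^G\to[km]\times([k]^e\times C_r)^G\to X_{km},
\]
where the outer two apply one equivalence from~\eqref{eq:AAP}, or its inverse,
in every coordinate. In each of the four spaces, consider the germs which
translate by an element of $G$ and then alter finitely many of the discrete
entries and finitely many prefixes. Each of the three homeomorphisms conjugates
one such set of germs onto the next, so the composite is an equivalence.
\end{proof}

\section{Invariance of $S$, $r$ and the closure of $G$}\label{sec:dir}

In this section, $G$ and $G'$ are arbitrary, and $h\colon X\to X'$ is an
equivalence. Germs at eventually periodic points were used by
Bleak-Lanoue~\cite{BL}, and attracting germs by Matui~\cite{Matui}. We use the
fixed sets of such germs, since these can still be recognized in the presence
of twists.

\begin{definitions}
A germ $\gamma$ fixing a point $x$ is \emph{contracting} if it is not the
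identity germ and $x$ has arbitrarily small compact neighbourhoods $U$ such
that $\gamma(U)\subseteq U$ and the powers $\gamma^j$ converge pointwise on
$U$. This property is preserved by conjugation by homeomorphisms.

Let $H_s(x)$ denote the germ at $x$ of the set $\{z:z_s=x_s\}$. Suppose that
$x_s$ is eventually periodic, say $x_s=vw^\infty$. The map which acts by
$v\omega\mapsto vw\omega$ on the coordinate $s$, and changes nothing else, is
contracting at $x$, with fixed set $H_s(x)$. We call it an \emph{elementary
contraction}.

We say that $h$ \emph{splits from $s$ to $s'$} at $z$ if, on some brick
containing $z$, the coordinate $s'$ of $h(w)$ depends only on $w_s$, while the
index and the other coordinates of $h(w)$ do not depend on $w_s$. There $h$ is
a product $\phi\times h^\perp$ of open embeddings, where $\phi$ is defined on a
cone in $C_{r_s}$. We call $\phi$ an \emph{$s$-factor} of $h$. Clearly $s'$ is
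determined by $s$ and $z$. A basic map with twist $g$ splits from $s$ to $gs$,
and splittings can be composed and inverted.
\end{definitions}

\begin{lemma}\label{lem:contr}
If an admissible germ $\gamma$ is contracting at $x$, then the germ of its fixed
set lies in $H_s(x)$ for some $s$ such that $x_s$ is eventually periodic.
\end{lemma}

\begin{proof}
Near $x$ we have $(\gamma z)_{gs}=\alpha_s(z_s)$, where $g$ is the twist and the
$\alpha_s$ are prefix replacements, almost all of them the identity map of
$C_{r_s}$.

Suppose that $g$ has an infinite cycle. Choose $s$ in it such that
$\alpha_{g^{-j}s}$ is the identity map for all $j\ge1$. Take a neighbourhood $U$
with $\gamma(U)\subseteq U$ on which the first letter of $z_s$ is constant. For
large $j$, the coordinate $(\gamma^jz)_s=z_{g^{-j}s}$ takes all values as $z$
ranges over $U$. This is a contradiction.

Thus each $s$ lies in a cycle of some finite length $\ell$. On a small
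neighbourhood $U$ as in the definition, $(\gamma^\ell z)_s=\beta_s(z_s)$ for a
prefix replacement $\beta_s\colon v\omega\mapsto v'\omega$ fixing $x_s$. If
$v=v'$ for every $s$, then each coordinate of $\gamma^jz$ is both periodic and
convergent in $j$, and so $\gamma$ is the identity on $U$. Hence $v\ne v'$ for
some $s$. Then $x_s$ is eventually periodic and is the only fixed point of
$\beta_s$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $x\in X$, and let $\gamma$ be an elementary contraction at $x$ in the
coordinate $s$. There exists $s'\in S'$ such that $h$ splits from $s$ to $s'$ at
$x$, and $h\gamma h^{-1}$ is untwisted near $h(x)$.
\end{lemma}

\begin{proof}
Put $y:=h(x)$ and $\gamma':=h\gamma h^{-1}$. By Lemma~\ref{lem:contr},
$h(H_s(x))\subseteq H_{s'}(y)$ for some $s'$ with $y_{s'}$ eventually periodic.
The same argument for $h^{-1}$ gives $h^{-1}(H_{s'}(y))\subseteq H_t(x)$ for
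some $t$. Then $t=s$, and so $h(H_s(x))=H_{s'}(y)$.

Thus $\gamma'$ fixes $H_{s'}(y)$ pointwise. By varying each coordinate other
than $s'$, we see that $\gamma'$ is untwisted and changes only the coordinate
$s'$, near $y$. Let $U=vC_{r_s}\times U^\perp$ be a small brick containing $x$,
with $\gamma(U)\subseteq U$, and write its points as $z=(z_s,z^\perp)$. Then
\[
h(x_s,z^\perp)=\lim_j h(\gamma^jz)=\lim_j\gamma'^{\,j}h(z),
\]
which differs from $h(z)$ only at $s'$. So the rest of $h(z)$ does not depend on
$z_s$.

It remains to consider $f(z):=h(z)_{s'}$. For each letter $a$, let
$\beta_a\colon U\to U$ act by $v\omega\mapsto va\omega$ on the coordinate $s$.
The admissible map $h\beta_ah^{-1}$ changes only the coordinate $s'$. Hence
$f(\beta_az)=\alpha_{a,z}(f(z))$, with prefix replacements $\alpha_{a,z}$ that
can be chosen locally constant in $z$. Since $vC_{r_s}$ is compact, we may
shrink $U^\perp$ about $x^\perp$ so that each $\alpha_{a,z}$ depends only on
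$z_s$. Consider the set of $\xi\in vC_{r_s}$ for which $f(\xi,-)$ is constant on
$U^\perp$. It is closed, it contains $x_s$, and it is invariant under every map
$v\omega\mapsto va\omega$. It is therefore all of $vC_{r_s}$.
\end{proof}

\begin{proposition}\label{prop:pi}
For each $z\in X$ there is a bijection $\pi_z\colon S\to S'$ such that $h$
splits from $s$ to $\pi_zs$ at $z$, for all $s$. These bijections have the
following properties.
\begin{enumerate}[\normalfont(i)]
\item For fixed $s$ and $s'$, both $\pi_zs$ and $\pi_z^{-1}s'$ are locally
constant in $z$.
\item If $\gamma$ has twist $g$ at $z$, then $h\gamma h^{-1}$ has twist
$\pi_{\gamma z}\,g\,\pi_z^{-1}$ at $h(z)$.
\item On each leaf, $\pi_z$ is locally constant. If $w\sim z$, then
$g':=\pi_w\pi_z^{-1}$ lies in $G'$, and $h(w)\sim g'h(z)$.
\item $r'_{\pi_zs}=r_s$. The $s$-factors of $h$ are equivalences, all with the
same multiplier $u_s$, and $u_{gs}=u_s$ for all $g\in G$.
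\item Put $h_s(z):=h(z)_{\pi_zs}$. Let $\gamma\in V(X)$ have constant twist
$g$. For almost all $s$, and for all $z,w\in X$ in a common $\{s\}$-leaf,
\[
h_{gs}(\gamma z)=h_s(z)\quad\text{and}\quad
\pi_{\gamma z}^{-1}\pi_{\gamma w}=g\,\pi_z^{-1}\pi_w\,g^{-1}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $x\in X$ with all coordinates eventually periodic. Given $s$,
Lemma~\ref{lem:split} provides a brick $U$ about $x$ on which $h$ splits from
$s$. Given $z$, some untwisted basic map $\delta$ carries a brick about $z$ into
$U$. Near $z$ we have $h=(h\delta h^{-1})^{-1}h\delta$, so $h$ splits from $s$
at $z$. This defines $\pi_z$, and the corresponding map for $h^{-1}$ at $h(z)$
is its inverse. Statements (i) and (ii) are now immediate.

(iii). Let $E\subseteq S$ be finite, and let $\gamma$ be the product of
elementary contractions at $x$ in the coordinates of $E$. By
Lemma~\ref{lem:split} and (ii), $\pi_{\gamma z}=\pi_z$ on a small brick $U$
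about $x$ with $\gamma(U)\subseteq U$. Iterating and using (i), we see that
$\pi_z$ is unchanged when the $E$-coordinates of $z\in U$ are replaced with
those of $x$. So $\pi_z$ is constant on the part of each $E$-leaf that lies in
$U$. Local constancy elsewhere follows from (ii), applied to a map $\delta$ as
above.

If $w$ and $z$ agree in all coordinates outside $E$, then the $E$-leaf of $w$
contains points $w_1$, arbitrarily close to $w$, which are images of $z$ under
untwisted basic maps. For $w_1$ close enough, $\pi_{w_1}=\pi_w$ and
$h(w_1)\sim h(w)$. Now apply (ii).

(iv). Let $\phi$ be an $s$-factor and $\psi$ a $gs$-factor of $h$. Let $\alpha$
be a prefix replacement from a cone in the domain of $\phi$ to a cone in the
domain of $\psi$. Then $\alpha$ is the $s$-factor of a basic map $\gamma$ with
twist $g$, between subsets of the bricks on which the two splittings hold.
Since $h\gamma h^{-1}$ is admissible, $\psi\alpha\phi^{-1}$ is locally a prefix
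replacement. The case $g=1$, $\psi=\phi$, together with the same argument for
$h^{-1}=\phi^{-1}\times(h^\perp)^{-1}$, shows that $\phi$ is an equivalence. So
the arities agree. The general case shows that the image of a cone under $\phi$
and the image of a cone under $\psi$ have the same class.

(v). Let $c(z)$ be the twist of $h\gamma h^{-1}$ at $h(z)$. This map has
finitely many basic pieces. Hence there is a finite $E'\subseteq S'$ such that
$h(\gamma z)_{c(z)s'}=h(z)_{s'}$ for all $z$ and all $s'\notin E'$. By (i) and
compactness, $\bigcup_z\pi_z^{-1}E'$ is finite. By (ii),
$\pi_{\gamma z}=c(z)\pi_zg^{-1}$, so the first formula holds for $s$ outside
that finite set. The locally constant function $c$ depends on only finitely
many coordinates, and the second formula holds for every other $s$.
\end{proof}

\begin{theorem}\label{thm:closure}
Suppose that $SV^G_{r,m}\cong S'V^{G'}_{r',m'}$. Then $S'$ can be identified
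with $S$ in such a way that
\[
r'=r\quad\text{and}\quad G\le G'\le\overline G .
\]
If $G$ is closed or tame, then $G'=G$. If $G$ is tame, then there are also an
equivalence $h\colon X_m\to X_{m'}$ and a point $x$ such that $\pi_x=1$ and both
$x$ and $h(x)$ are fixed by $G$.
\end{theorem}

\begin{proof}
Let $h\colon X_m\to X'_{m'}$ be an equivalence. Let $x\in X_m$ have all
coordinates $0^\infty$, and identify $S'$ with $S$ by means of $\pi_x$. We use
the parts of Proposition~\ref{prop:pi}. By (iv), $r'=r$. Since $G$ fixes $x$,
(ii) gives $G\le G'$.

For any $z\in X_m$ and $g\in G$, the images of $z$ under basic maps with twist
$g$ are dense in $X_m$. By (i) and (ii), $\pi_wg\pi_z^{-1}\in\overline{G'}$ for
all $w,z$. The corresponding statement for $h^{-1}$ is that
$\pi_w^{-1}g'\pi_z\in\overline G$ for all $w,z$ and all $g'\in G'$. In
particular,
\begin{equation}\label{eq:closure}
G'\le\overline G,\quad\text{and}\quad\pi_z\in\overline G\ \text{ for all }z .
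\end{equation}
This also settles the case where $G$ is closed.

Let $G$ be tame, and put $y:=h(x)$. For $g\in G$, the map $hgh^{-1}$ fixes $y$
with twist $g$. Hence $y_{gs}$ and $y_s$ have a common tail for all $s$, and are
equal for almost all $s$. So $s\mapsto y_s$ is an almost equivariant map to a
set with trivial action. It is therefore constant on almost all orbits, and on
a cofinite part of each infinite orbit. Thus finitely many prefix replacements
turn $y$ into a point fixed by $G$. After composing $h$ with an untwisted
element of $V(X'_{m'})$, we may assume that $G$ fixes $y$. Then $\overline G$,
and hence $G'$, fixes $y$. Applying (ii) to $h^{-1}$ at $y$ gives $G'\le G$.
\end{proof}

\section{Invariance of $m$ up to $d$th powers}\label{sec:m}

When $S$ is finite, an equivalence is locally the product of its factors, so
its multiplier is $\prod_s u_s$. When $S$ is infinite this product has no
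meaning, and Section~\ref{sec:change} shows that a factor can come in from
infinity. To rule this out, we compare $h$ with a map that is exactly
equivariant. Moving a finite configuration far away, as we do in
Step~\ref{thm:nec}.2, is familiar from continuous cocycle rigidity for one-ended
groups; see~\cite{CJ}.

\begin{theorem}\label{thm:nec}
Let $G$ be tame. If $SV^G_{r,m}\cong SV^G_{r,m'}$, then
$m'\equiv u^dm\pmod n$ for some $u$ coprime to $n$.
\end{theorem}

\begin{proof}
Take $h$ and $x$ as in Theorem~\ref{thm:closure}, and put $y:=h(x)$. References
(i)--(v) are to Proposition~\ref{prop:pi}. By~\eqref{eq:closure}, every $\pi_z$
preserves every $G$-orbit. By (iii), for $h$ and for $h^{-1}$,
\begin{equation}\label{eq:finite}
z\sim x\ \text{ if and only if }\ h(z)\sim y,\ \text{ and then }\ \pi_z\in G .
\end{equation}
If there are infinitely many finite orbits, then $d=1$, and we take $u$ to be
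the multiplier of $h$. So let the union $S_0$ of the finite orbits be finite.
Since $u_s$ is constant on orbits, it suffices to prove that
\begin{equation}\label{eq:goal}
m'\equiv m\prod_{s\in S_0}u_s\pmod n .
\end{equation}

Put $T:=S\setminus S_0$ and $K:=[m]\times C^{S_0}$, so that $X_m=K\times C^T$.
The index and the $S_0$-coordinates of a point will be called its \emph{core}.
We identify $C^T$ with the set of points that have the same core as $x$. Let $D$
consist of those $z\in C^T$ with $z\sim x$, and call $\{s:z_s\ne x_s\}$ the
\emph{support} of $z$. Define $D'\subseteq X_{m'}$, and supports in $D'$, in the
same way from $y$.

All orbits in $T$ are infinite. By Neumann's lemma~\cite{Neumann}, any finite
subset of $T$ can therefore be moved off any other by an element of $G$.

\medskip
\noindent\textbf{\ref{thm:nec}.1 Step. Equivariant local rules.}

For $s\in T$, and $z,w$ in a common $\{s\}$-leaf, put
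$p_s(z,w):=\pi_z^{-1}\pi_w$. The group
$\Sym(m)\times\prod_{s\in S_0}V_{r_s,1}$ is finitely generated~\cite{Higman}.
It acts on $X_m$ by untwisted maps, changes only the core, and has dense orbits
on $K$. By (v), for almost all $s$, the functions $h_s$ and $p_s$ are invariant
under this group. They are continuous, by (i), so for almost all $s$ they do not
depend on the core.

Let $\theta_s$ be the pair $(h_s,p_s)$, restricted to $C^T$. Let $G$ act on pairs
consisting of a function $f$ on $C^T$ and a partial function $p$ from
$C^T\times C^T$ to $\Sym(S)$, by
\[
(gf)(z):=f(g^{-1}z),\qquad (gp)(z,w):=g\,p(g^{-1}z,g^{-1}w)\,g^{-1}.
\]
By (v), the map $s\mapsto\theta_s$ is almost equivariant on $T$. Since $G$ is
tame, there are an equivariant map $s\mapsto(\hat h_s,\hat p_s)$ on $T$ and a
finite set $I\supseteq S_0$ such that
\begin{equation}\label{eq:rules}
h_s=\hat h_s\ \text{ and }\ p_s=\hat p_s\ \text{ for all $s\notin I$,
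whatever the core.}
\end{equation}
In particular, $(\hat h_s,\hat p_s)=g^{-1}\theta_{gs}$ whenever $gs\notin I$.

\medskip
\noindent\textbf{\ref{thm:nec}.2 Step. Equivariant permutations.}

For $z\in D$, choose $g\in G$ moving the support of $z$ off $I$, and put
\[
\hat\pi_z:=g^{-1}\pi_{gz}\,g\in G .
\]
Suppose that $z,w\in D$ differ only at $s$, and that $g$ moves $s$ and both
supports off $I$. With this $g$, we find from~\eqref{eq:rules} that
\begin{equation}\label{eq:incr}
\hat\pi_z^{-1}\hat\pi_w=g^{-1}p_{gs}(gz,gw)\,g=\hat p_s(z,w).
\end{equation}
Also $\hat\pi_x=1$ for every choice of $g$. Induction on the size of the support
now shows that $\hat\pi_z$ does not depend on $g$. It follows that
$\hat\pi_{gz}=g\hat\pi_zg^{-1}$ for all $g\in G$. By (iii), $\hat\pi_z$ is
locally constant on each leaf contained in $D$.

\medskip
\noindent\textbf{\ref{thm:nec}.3 Step. An equivariant bijection.}

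For $z\in D$, let $\hat h(z)$ be the point with the same core as $y$ and with
\[
\hat h(z)_{\hat\pi_zs}:=\hat h_s(z)\quad\text{for all }s\in T .
\]
Then $\hat h$ is $G$-equivariant. Near $x$, each of $h_s$ and $\hat h_s$ depends
only on the coordinate $s$, and both take the value $y_s$ at $x$. Hence there is
a finite set $J\supseteq I$ with the following property. If the support of $z$
avoids $J$, then $h(z)$ has the same core as $y$, and $h_s(z)=y_s=\hat h_s(z)$
for all $s\in I\cap T$. For such $z$ we also have $\hat\pi_z=\pi_z$, and
therefore $\hat h(z)=h(z)$. By equivariance and~\eqref{eq:finite}, $\hat h$ maps
$D$ into $D'$.

Our hypotheses are symmetric in $h$ and $h^{-1}$. After enlarging $J$, we thus
have an equivariant map $\hat h'\colon D'\to D$ which agrees with $h^{-1}$ at
the points whose support avoids $J$. Given $z\in D$, choose $g$ moving the
supports of both $z$ and $\hat h(z)$ off $J$. Then
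$\hat h'\hat h(gz)=h^{-1}h(gz)=gz$, so $\hat h'\hat h(z)=z$. By symmetry,
$\hat h$ and $\hat h'$ are mutually inverse.

\medskip
\noindent\textbf{\ref{thm:nec}.4 Step. Reduction to finitely many coordinates.}

For $(\kappa,z)\in K\times D$, put
$b(\kappa,z):=\hat\pi_z\,\pi_{(\kappa,z)}^{-1}\in G$. By~\eqref{eq:rules}
and~\eqref{eq:incr}, this is unchanged when a coordinate outside $I$ is changed.
It is thus a function of the index and the $I$-coordinates, and is locally
constant by (iii). So $b$ extends to a locally constant function $X_m\to G$.

Form the equivalence $h^b\colon X_m\to X''$ of Definitions~\ref{defs:equiv}, with
$[X'']=m'$. It has the same factors as $h$, and its bijection at a point $w$ is
$b(w)\pi_w$. At $(\kappa,z)\in K\times D$ this bijection is $\hat\pi_z$. By (i)
and compactness, some finite set $E\supseteq S_0$ contains $b(w)\pi_wI$ for all
$w$. By~\eqref{eq:rules},
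\begin{equation}\label{eq:agree}
h^b(\kappa,z)\ \text{ and }\ \hat h(z)\ \text{ agree in all coordinates outside
$E$.}
\end{equation}
Enlarge $E$ so that $X''=Y\times C^{S\setminus E}$ with
$Y\subseteq\N\times C^E$.

Define $f(\kappa,z'):=h^b(\kappa,\hat h'(z'))$. By~\eqref{eq:finite}, $f$ is a
bijection from $K\times D'$ onto $\{w\in X'':w\sim y\}$. By~\eqref{eq:agree}, it
changes no coordinate outside $E$. Restricting to the points that agree with $y$
outside $E$, we get a bijection
\[
f_E\colon[m]\times C^E\to Y .
\]
Choose $g\in G$ moving $E\cap T$ off $J$. For all the points $z'$ now in
question, $\hat h'(z')=g^{-1}h^{-1}(gz')$. Hence, on each small brick, $f_E$ is
a product of equivalences in single coordinates, followed by a permutation of
$E$. By (iv), the equivalence in the coordinate $s$ has multiplier $u_s$ if
$s\in S_0$, and has multiplier $u_su_s^{-1}=1$ if $s\in E\cap T$. The image of a
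small brick is therefore a disjoint union of bricks whose number is congruent to
$\prod_{s\in S_0}u_s$ modulo $n$. Summing over a partition of $[m]\times C^E$
gives~\eqref{eq:goal}.
\end{proof}

\section{Non-invariance of $G$}\label{sec:F}

\begin{definitions}
In this section, $S:=\Z[\frac12]$, $r=2$ and $m=1$. A \emph{dyadic} map is an
increasing, piecewise linear homeomorphism between intervals, with finitely many
pieces, with slopes powers of $2$, and with breakpoints in $S\times S$. We view
Thompson's group $F$ as the group of dyadic maps $g\colon\R\to\R$ which are
translations by integers $a(g)$ near $-\infty$ and $b(g)$ near $+\infty$. It
acts faithfully on $S$. Fix $N\ge1$. For $c$ coprime to $N$, put
\[
F_c:=\{g\in F: b(g)\equiv c\,a(g)\pmod N\},
\]
a subgroup of index $N$.
\end{definitions}

Subgroups of finite index in $F$ were studied by Bleak-Wassink~\cite{BW}, and we
include a proof of (i) below only for completeness. The recoding used for (ii)
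is an elementary instance of Boolean strong shift equivalence, in the sense of
Kim-Roush~\cite{KR}.

\begin{theorem}\label{thm:F}
Let $c$ and $c'$ be coprime to $N$.
\begin{enumerate}[\normalfont(i)]
\item If $F_c\cong F_{c'}$, then $c'\equiv c^{\pm1}\pmod N$.
\item In all cases, $SV^{F_c}_{2,1}\cong SV^{F_{c'}}_{2,1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i). Both groups contain all compactly supported elements of $F$, and so are
locally dense on $\R$. By Rubin's theorem, an isomorphism is conjugation by a
homeomorphism of $\R$. For both groups, the germs at either end are all the
integer translations. Conjugation therefore acts on the pairs $(a,b)$ as the
identity if the homeomorphism is increasing, and by $(a,b)\mapsto(-b,-a)$ if it
is decreasing. Now consider an element with $(a,b)=(1,c)$.

(ii). It suffices to find an equivalence from the structure given by $F_1$ to
the one given by $F_c$. We may assume that $c\ge2$. Choose $e\ge2$ with
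$ce\equiv1\pmod N$.

\medskip
\noindent\textbf{\ref{thm:F}.1 Step. Reading a tiling from a point.}

For $\ell\ge2$, let $\mathcal T_\ell$ be the compact space of partitions of
$[0,\infty)$ into \emph{short} tiles $[i,i{+}1)$ and \emph{long} tiles
$[i,i{+}\ell)$. We define $\Phi_\ell\colon C^S\to\mathcal T_\ell\times C^S$.

Given $z$, call an integer $i\ge0$ \emph{marked} if $z_i$ begins with $1$ and
each of $z_{i+1},\dots,z_{i+\ell-1}$ begins with $0$. The intervals
$[i,i{+}\ell)$ with $i$ marked are disjoint. For each marked $i$, proceed as
follows.
\begin{itemize}
\item If $z_i$ begins with $11$, make $[i,i{+}\ell)$ a long tile, and delete the
prefixes $11,0,\dots,0$ from $z_i,\dots,z_{i+\ell-1}$.
\item If $z_i$ begins with $10$, replace that prefix with $1$.
\end{itemize}
Fill the rest of $[0,\infty)$ with short tiles, and leave the other coordinates
alone.

Each pair $(\tau,w)$ has exactly one preimage $z$. Indeed, the first letters of
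the $z_i$ must be $1,0,\dots,0$ along each long tile, and must be those of the
$w_i$ on short tiles. This determines the marked integers. We then obtain $z$ by
restoring the deleted prefixes on the long tiles, and replacing the prefix $1$
with $10$ at the marked short tiles. Thus $\Phi_\ell$ is a homeomorphism.

Whether an integer $p$ is an endpoint of a tile depends only on the first two
letters of the $z_i$ with $|i-p|<\ell$. If it is an endpoint, then the following
hold.
\begin{enumerate}[(A)]
\item The parts of $z$ and of $\Phi_\ell(z)$ on $[p,\infty)$ determine each
other, by a rule which is independent of $p$ up to translation.
\item Near $z$, the tiling of $[0,p)$ is constant, and $\Phi_\ell$ acts on the
coordinates in $(-\infty,p)$ by finitely many fixed prefix replacements.
\end{enumerate}

\noindent\textbf{\ref{thm:F}.2 Step. Exchanging short and long tiles.}

Fix dyadic maps $[0,1]\to[0,c]$ and $[0,e]\to[0,1]$. For $\tau\in\mathcal T_e$,
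let $\tau^*\in\mathcal T_c$ be the tiling whose $j$th tile is long if and only
if the $j$th tile of $\tau$ is short. Let $f_\tau\colon\R\to\R$ fix the negative
numbers and carry the $j$th tile of $\tau$ to the $j$th tile of $\tau^*$ by a
translate of one of the two fixed maps. The length of each tile is multiplied by
$c$ modulo $N$, so
\begin{equation}\label{eq:scale}
f_\tau(p)\equiv cp\pmod N\quad\text{for each endpoint $p$ of a tile of $\tau$.}
\end{equation}
Also, $f_\tau$ permutes $S$, and $\Psi(\tau,w):=(\tau^*,f_\tau w)$ defines a
homeomorphism $\mathcal T_e\times C^S\to\mathcal T_c\times C^S$. Put
$h:=\Phi_c^{-1}\Psi\,\Phi_e$.

\medskip
\noindent\textbf{\ref{thm:F}.3 Step. The effect on basic maps.}

Let $\gamma$ be basic with twist $g\in F$, let $z$ lie in its domain, and put
$b:=b(g)$. Let $\tau,\sigma\in\mathcal T_e$ be the tilings read from $z$ and
$\gamma z$. Choose an endpoint $p>e+|b|$ of a tile of $\tau$, so large that
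$\gamma$ merely translates the coordinates in $[p{-}e,\infty)$ by $b$. Then
$p{+}b$ is an endpoint of a tile of $\sigma$. Put $q:=f_\tau(p)$ and
$q':=f_\sigma(p{+}b)$.

Let $w$ be near $z$. By (A), the part of $h(\gamma w)$ on $[q',\infty)$ is the
translate of the part of $h(w)$ on $[q,\infty)$. By (B), the part of
$h(\gamma w)$ on $(-\infty,q')$ arises from the part of $h(w)$ on $(-\infty,q)$
by moving the coordinates along $f_\sigma gf_\tau^{-1}$ and making finitely many
fixed prefix replacements. Hence $h\gamma h^{-1}$ is basic near $h(z)$. Its
twist $g'$ equals $f_\sigma gf_\tau^{-1}$ on $(-\infty,q]$ and is a translation
on $[q,\infty)$. So $g'\in F$, and, by~\eqref{eq:scale},
\[
a(g')=a(g),\qquad b(g')=q'-q\equiv c\,b(g)\pmod N .
\]
Thus $g\in F_1$ implies $g'\in F_c$. The map $h^{-1}$ has the same form as $h$,
with $c$ and $e$ interchanged, so it turns twists in $F_c$ into twists in
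$F_1$. Hence $h$ is an equivalence.
\end{proof}

\begin{remarks}
The group $F$ is finitely presented, and on $S$ it has finitely generated
stabilizers and finitely many orbits on pairs. These properties pass to $F_c$.
So the group in Theorem~\ref{thm:F}(ii) is finitely presented and simple,
by~\cite{Zar} and~\cite{BZ}. For an odd prime $N$, it arises from $(N{+}1)/2$
pairwise non-isomorphic twisting groups. The first case is that of two
subgroups of index $3$ in $F$.
\end{remarks}

\section{Summary}\label{sec:sum}

Recall that $n=\gcd\{r_s{-}1:s\in S\}$. Recall also that $d$ is the greatest
common divisor of the lengths of the finite $G$-orbits, with $d=0$ if there are
none and $d=1$ if there are infinitely many.

\begin{theorem}\label{thm:main}
Let $G$ be tame, and let $(S',r',G',m')$ be arbitrary. Then these three
conditions are equivalent.
\begin{enumerate}[\normalfont(a)]
\item Some bijection $S\to S'$ carries $r$ to $r'$ and $G$ to $G'$, and
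$m'\equiv u^dm\pmod n$ for some integer $u$ coprime to $n$.
\item There is an isomorphism
$\Mat_m(\LL_r^{\otimes S}\rtimes G)\to
\Mat_{m'}(\LL_{r'}^{\otimes S'}\rtimes G')$
of partially ordered rings with involution.
\item $SV^G_{r,m}\cong S'V^{G'}_{r',m'}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:suff} gives (a) $\Rightarrow$ (c).
Definitions~\ref{defs:equiv} and Theorem~\ref{thm:PU} give
(b) $\Leftrightarrow$ (c). Theorems~\ref{thm:closure} and~\ref{thm:nec} give
(c) $\Rightarrow$ (a).
\end{proof}

For regular actions of torsion-free groups, no hypothesis on ends is needed.

\begin{theorem}\label{thm:regular}
Let $G$ and $G'$ act on $S=G$ and $S'=G'$ by left multiplication, and suppose
that $G$ is finitely generated and torsion-free. Then
$SV^G_{r,m}\cong S'V^{G'}_{r',m'}$ if and only if $G'\cong G$, $r'=r$, and
\[
\begin{cases}
\gcd(m',r{-}1)=\gcd(m,r{-}1)&\text{if $G$ is free,}\\
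m'\equiv m\pmod{r{-}1}&\text{if $G$ is not free.}
\end{cases}
\]
\end{theorem}

\begin{proof}
Two residues have the same greatest common divisor with $r{-}1$ exactly when one
is a unit multiple of the other; see~\cite[Lemma~4.1]{DMP}. So the conditions
are sufficient, by Lemma~\ref{lem:class} and Proposition~\ref{prop:free}.

Conversely, let $h\colon X_m\to X'_{m'}$ be an equivalence. A group that acts
freely is closed. By Theorem~\ref{thm:closure} and~\eqref{eq:closure}, we may
assume that $(S',r',G')=(S,r,G)$ and that every $\pi_z$ lies in $G$. The
multiplier of $h$ shows that the greatest common divisors agree.

Suppose that $G$ is not free. By Grushko's theorem, it has a finitely generated,
freely indecomposable, non-cyclic free factor $A$. A finitely generated,
torsion-free group with more than one end is infinite cyclic or a nontrivial
free product, by Stallings' theorem~\cite{Stallings}. Hence $A$ has one end.

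Each $\pi_z\in G$ is determined by its value at one point, so
$b(z):=\pi_z^{-1}$ is locally constant. All the bijections attached to $h^b$ are
the identity. By Proposition~\ref{prop:pi}(ii), $h^b$ preserves twists, and so it
remains an equivalence when $G$ is replaced with $A$. By
Lemma~\ref{lem:class}(ii), $SV^A_{r,m}\cong SV^A_{r,m'}$. Now $A$ is tame, by
Examples~\ref{ex:tame}(iii), and has no finite orbits. Theorem~\ref{thm:nec}
gives $m'\equiv m\pmod{r{-}1}$.
\end{proof}

\begin{remarks}
(i). For tame $G$, the isomorphism classes of the groups $SV^G_{r,m}$, as $m$
varies, correspond to the orbits of the $d$th powers of units on $\Z/n\Z$. If
$n$ is prime, there are $1+\gcd(d,n{-}1)$ classes, as against two for the
untwisted groups. For $F\times F$ acting on $\Z[\frac12]^2$, there are $r{-}1$
classes for every $r$.

(ii). By Theorem~\ref{thm:closure}, if $G$ is closed or tame, then the
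Belk-Zaremsky group $SV^G_{2,1}$ is isomorphic to $S'V^{G'}_{2,1}$ exactly when
$G$ and $G'$ are isomorphic as permutation groups.

(iii). The implications (a) $\Rightarrow$ (b) $\Leftrightarrow$ (c) hold for
every $G$. Without tameness, (c) does not imply the first half of (a), by
Theorem~\ref{thm:F}. Nor does it imply the second half, by
Proposition~\ref{prop:free}, where $d=0$ for $G\ne1$. We do not obtain a
complete invariant for arbitrary $G$. What we have shown in that generality is
that $SV^G_{r,m}$ determines $(S,r,\overline G)$ and $\gcd(m,n)$, and determines
the permutation group $G$ up to each of two such groups being conjugate into the
other.
\end{remarks}

\end{document}
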